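\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\A}{{\bf a}}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
\textbf{\Large Generalized susceptibilities for interacting\\[1mm] quantum gases}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract: }
A three dimensional Bose or Fermi gas with a stable short range pair
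interaction is placed in a constant magnetic field. We prove that all
derivatives of its pressure with respect to the field have a thermodynamic
limit. This holds on every simply connected domain of fugacities which
contains the origin and is free of Lee--Yang zeros for real fields. The $N$-th
derivative is bounded by $C^{N+1}(N!)^2$ uniformly in the volume, and this
growth is optimal. Thus the orbital response stays regular up to the first
phase transition in the sense of Yang and Lee. The hypothesis is verified for
all such interactions at low fugacity, and for a weakly repulsive Fermi gas at
any given fugacity. Small hard spheres and weak screened Coulomb forces are
included.

\section{Introduction and results}

This paper concerns the orbital magnetism of identical charged particles which
interact with each other. They are spinless bosons ($\sigma=1$) or fermions
($\sigma=-1$). The ensemble is grand canonical, and the inverse temperature
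$\beta>0$ is fixed throughout.

The container $\Lambda_L$, $L\in\N$, runs through a van Hove sequence of
bounded open subsets of $\R^3$: for each $r>0$, the $r$-neighborhood of
$\partial\Lambda_L$ has volume $o(|\Lambda_L|)$. Cubes of side $L$ are an
example. The field points along ${\bf e}_3$ and is measured by the Larmor
frequency $\omega\in\R$. With $\A(\x)=\frac12{\bf e}_3\wedge\x$, let
\[
h_L(\omega)=\tfrac12(-\ii\nabla-\omega\A)^2+U,\qquad W_L=e^{-\beta h_L(\omega)},
\]
with Dirichlet conditions on $\partial\Lambda_L$. The background potential
$U\ge0$ is bounded and periodic, and may be zero.

The pair potential $v$ is even and measurable. For some $r_0\ge0$ it equals
$+\infty$ on $|\x|<r_0$ and is locally bounded on $|\x|>r_0$. We assume
stability and integrable decay: there are $E\ge 0$ and $R>r_0$ with
\begin{equation}\label{stab}
\sum_{1\le i<j\le n}v(\x_i-\x_j)\ge-En\quad\text{for all }n,\x_1,\dots,\x_n,
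\qquad\int_{|\x|>R}|v|\,d\x<\infty .
\end{equation}
Let $H_{n,L}(\omega)$ be the form sum of $n$ copies of $h_L(\omega)$ and the
pair energy, with Dirichlet conditions on the hard cores. Its semigroup is
extended by zero to $L^2(\Lambda_L^n)$. Let $\Pi_n$ project on symmetric or
antisymmetric functions, according to $\sigma$. The partition function, the
pressure and the generalized susceptibilities are
\begin{gather*}
\Xi_L(z,\omega)=\sum_{n\ge0}z^n\tr\big(\Pi_ne^{-\beta H_{n,L}(\omega)}\big),\\
P_L=\frac{\ln\Xi_L}{\beta|\Lambda_L|},\qquad
\chi_L^N=\frac{\partial^NP_L}{\partial\omega^N}\quad(N\ge0).
\end{gather*}
So $\chi_L^1$ is the magnetization and $\chi_L^2$ the orbital susceptibility.
The series converges at least for $|z|<e^{-\beta E}$, and the logarithm is the
one vanishing at $z=0$.

Let $J\subset\R$ be an open interval. A simply connected domain $D\subset\C$
containing $0$ is called a \emph{Lee--Yang domain over $J$} if, for all $L$
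and all $\omega\in J$, the function $\Xi_L(\cdot,\omega)$ continues
holomorphically to $D$ without zeros, and if for every compact $K\subset D$
\begin{equation}\label{upper}
\sup_L\ \sup_{z\in K,\ \omega\in J}\ |\Lambda_L|^{-1}\ln|\Xi_L(z,\omega)|<\infty .
\end{equation}
For fermions $\Xi_L$ is entire and \eqref{upper} is automatic, since the
min-max principle and the diamagnetic inequality give
\begin{equation}\label{fermiupper}
|\Xi_L|\le\det(1+|z|e^{\beta E}W_L)\le
\exp\big(|z|e^{\beta E}(2\pi\beta)^{-3/2}|\Lambda_L|\big).
\end{equation}
The same is true for bosons if $v$ is superstable \cite{R}. The substance of
the definition is therefore the absence of zeros, without which $P_L$ is not
even defined on $D$. Only real fields are involved.

The main result says that nothing more is needed.

\begin{theorem}\label{main}
Assume \eqref{stab}. Let $D$ be a Lee--Yang domain over $J$, and let
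$K\subset D$ and $J'\subset J$ be compact.
\begin{enumerate}
\item[(i)] $P_L$ is $C^\infty$ in $\omega$, and there is a constant $C$ such
that for all $L$ and $N$
\begin{equation}\label{gevrey}
\sup_{K\times J'}|\chi_L^N|\le C^{N+1}(N!)^2 .
\end{equation}
\item[(ii)] $P_L$ has a limit $P_\infty$ on $D\times J$ which is holomorphic
in $z$, $C^\infty$ in $\omega$, and independent of the sequence of containers.
With $\chi_\infty^N=\partial_\omega^NP_\infty$, one has for every $N\ge0$
\begin{equation}\label{limit}
\lim_{L\to\infty}\ \sup_{K\times J'}|\chi_L^N-\chi_\infty^N|=0 .
\end{equation}
\end{enumerate}
Moreover, some disk centered at $0$ is always a Lee--Yang domain over $\R$.
\end{theorem}

By Cauchy's formula, mixed derivatives in $z$ and $\omega$ converge too. The
interaction need not be weak, and $z$ need not lie in the disk of convergence
of the Mayer series. It is enough that the zeros stay away from the segment
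$[0,z]$ for fields near $\omega$, which is the criterion of \cite{YL} for the
absence of a phase transition on that segment.

For a perfect gas $\Xi_L=\det(1-\sigma zW_L)^{-\sigma}$, and
$0\le W_L\le e^{-\beta|\omega|/2}$. Put
\[
\omega_J=\inf_{\omega\in J}|\omega|,\qquad
D_J=\C\setminus\,]-\infty,-e^{\beta\omega_J/2}] .
\]
Then $-\sigma D_J$ is a Lee--Yang domain over $J$. Taking $J$ small, we
recover the theorem of Briet, Cornean and Louis \cite{BCL1,BCL2,BCL3}.

The second result shows that their theorem for fermions survives when a
repulsion is switched on, however degenerate the gas is. For $M\ge1$, let
$\mathcal V_M$ be the class of potentials as above with $v\ge0$ and
$v(\x)\le Me^{-|\x|/M}$ for $|\x|\ge M$. For two paths on $[0,\beta]$ put
$u(\gamma,\gamma')=\int_0^\beta v(\gamma(t)-\gamma'(t))\,dt$. The strength of
the repulsion is measured by
\begin{equation}\label{alpha}
\alpha(v)=\int_{\R^3}\E\big[1-e^{-u(\x+\eta,\,\eta')}\big]\,d\x ,
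\end{equation}
where $\eta,\eta'$ are independent standard Brownian motions started at $0$.
One has $\alpha(v)\le\beta\int v$, so $\alpha$ is small for a Yukawa potential
with small coupling. For hard spheres $\alpha$ is the mean volume of a Wiener
sausage, and it tends to zero with $r_0$.

\begin{theorem}\label{fermi}
Let $\sigma=-1$, let $J$ be an open interval (possibly $\R$), and let
$K\subset D_J$ be compact. There is $\alpha_0=\alpha_0(\beta,M,K,\omega_J)>0$
with the following property. If $v\in\mathcal V_M$ and $\alpha(v)\le\alpha_0$,
then $K$ lies in a Lee--Yang domain over $J$, so that \eqref{gevrey} and
\eqref{limit} hold for every compact $J'\subset J$. As $\alpha(v)\to0$ within
$\mathcal V_M$, each $\chi_\infty^N$ tends to its perfect gas value, uniformly
on $K\times J'$.
\end{theorem}

Here are two consequences. First, Landau diamagnetism is stable under a weak
repulsion at every temperature and chemical potential. Indeed, for $U=0$ and
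$z>0$ the perfect gas value of $\chi_\infty^2(z,0)$ is
$-\frac{\beta}{12}(2\pi\beta)^{-3/2}f_{1/2}(z)<0$, where $f_{1/2}$ is the
Fermi function. In the same way, any finite number of de Haas--van Alphen sign
changes of the bulk magnetization persist.

Second, let $0\in J$ in Theorem \ref{main}. The Taylor remainder of order $N$
at zero field is at most $C(CN|\omega|)^N$. With $c=1/(2eC)$ we get, for small
$\omega\neq0$, all $z\in K$ and all $L\le\infty$,
\[
\Big|P_L(z,\omega)-\sum_{N<c/|\omega|}\chi_L^N(z,0)\frac{\omega^N}{N!}\Big|
\le Ce^{-c/|\omega|}.
\]
So everything that the weak field expansion misses is exponentially small in
$1/|\omega|$, as the de Haas--van Alphen oscillations of the perfect gas are.

\begin{remark}\label{sharp}
The power of $N!$ in \eqref{gevrey} cannot be lowered. For $v=U=0$ and $|z|<1$,
\begin{equation}\label{free}
\beta P_\infty(z,\omega)=\frac1{(2\pi\beta)^{3/2}}\sum_{n\ge1}
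\frac{\sigma^{n-1}z^n}{n^{5/2}}\,\frac{n\beta\omega/2}{\sinh(n\beta\omega/2)} .
\end{equation}
For even $N$, the $N$-th Taylor coefficient of $x/\sinh x$ has modulus at
least $\pi^{-N}$. If $0<\sigma z<1$, all terms of $\chi_\infty^N(z,0)$ have
the same sign, and the term $n=N$ alone gives
$|\chi_\infty^N(z,0)|\ge c_1^{N+1}(N!)^2$ with $c_1>0$. In particular
$P_\infty$ is not analytic in $\omega$. This is why one cannot make the field
complex and apply the argument of \cite{YL} to it.
\end{remark}

We turn to earlier work. For the perfect gas, the zero field susceptibility
was treated in \cite{ABN} and the magnetization in \cite{MMP2,C}. The result
for all $N$ was announced in \cite{BCL1} and proved in \cite{BCL2,BCL3}.
Independent particles in periodic and random potentials, more singular than
our $U$, are studied in \cite{BCS,BS}. All these papers rest on the reduction
to a one-particle operator. With interactions, \cite{MMP1} treats the
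magnetization and the surface current at low activity for Boltzmann
statistics. The recent paper \cite{LMTW} does so for lattice fermions, under a
locality assumption known to hold at high temperature. For the dilute Fermi
gas at fixed fugacity and zero field, the asymptotics of the pressure is
obtained in \cite{Se} by variational bounds. We know of no published proof
that $\chi_L^2$ converges for an interacting continuum gas with quantum
statistics.

Several tools are borrowed. The loop form of the Mayer series is due to
Ginibre \cite{G} (see also \cite{PU}), and we use the tree-graph bound of
\cite{PY,U}. Lebowitz and Penrose \cite{LP,PL} carried low fugacity
information across a zero-free region for classical systems, obtaining
analyticity in the temperature and decay of correlations. Resumming a series
along such a region is also the basis of Barvinok's method \cite{B}. The use
of the two-constants theorem on Taylor coefficients is classical in the theory
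of separately analytic functions \cite{Si}. What is specific here is that the
$n$-th coefficient is holomorphic only in a strip of width $1/n$, and that
this leads exactly to \eqref{gevrey}. The starting point of Section
\ref{secfermi} is an expansion in Ursell operators of the kind used formally
in \cite{GL}.

Unscreened Coulomb forces and condensed phases are not covered, and we do not
try to optimize the dependence of $\alpha_0$ on the temperature.

\section{Strategy}

For small $z$ and real $\omega$, write the Mayer series
\[
\beta P_L(z,\omega)=\sum_{n\ge1}b_{n,L}(\omega)z^n .
\]
We shall show that $b_{n,L}$ extends holomorphically to the strip
$\Sigma_n=\{\omega\in\C:|\im\omega|<1/(n\beta)\}$, that
\begin{equation}\label{mayerbound}
|b_{n,L}(\omega)|\le C_0^n\qquad(\omega\in\Sigma_n),
\end{equation}
and that
\begin{equation}\label{mayerlimit}
b_{n,\infty}(\omega):=\lim_{L\to\infty}b_{n,L}(\omega)\quad\text{exists for }
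\omega\in\Sigma_n
\end{equation}
and does not depend on the containers. Here $C_0$ depends only on $\beta$,
$E$, $R$ and $\int_{|\x|>R}|v|$. By \eqref{free}, the width of $\Sigma_n$ has
the right order. From \eqref{mayerbound} we get
$\Xi_L=\exp(|\Lambda_L|\sum_n b_{n,L}z^n)$ for $|z|<1/C_0$, which is the last
assertion of Theorem \ref{main}.

To leave this disk, we expand $P_L$ in a conformal coordinate on $D$. The new
coefficients still obey an exponential bound in $\Sigma_n$. For \emph{real}
fields, the absence of zeros makes them bounded uniformly in $n$. The
following form of the two-constants theorem combines the two facts.

\begin{lemma}\label{two}
Let $\omega_0\in\R$, $\rho,A>0$ and $\lambda\ge0$. Let $f$ be holomorphic in
the disk $|\omega-\omega_0|<\rho$, with $|f|\le Ae^\lambda$ in the disk and
$|f|\le A$ on its real diameter. Then for $0<\theta<1$ and $N\ge0$,
\[
|f^{(N)}(\omega_0)|\le A\,e^{2\theta\lambda}\,N!\,(\theta\rho)^{-N}.
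\]
\end{lemma}

\begin{proof}
Put $y=(\omega-\omega_0)/\rho$. On the upper half disk the function
\[
m(y)=\frac2\pi\arg\frac{1+y}{1-y}=\frac2\pi\arctan\frac{2\im y}{1-|y|^2}
\le\frac4\pi\arctan|y|\le2|y|
\]
is harmonic and bounded. It equals $0$ on the diameter and $1$ on the arc. The
maximum principle gives $\ln|f|\le\ln A+2\lambda|y|$, and the lower half disk
is treated in the same way. Apply Cauchy's estimate on $|y|=\theta$.
\end{proof}

With $\rho$ of order $1/n$, $\lambda$ of order $n$ and $\theta$ small, the
exponential growth is reduced to an arbitrarily small rate. Each derivative
then costs only a factor of order $n$, and the series can be summed.

For Theorem \ref{fermi} we must also locate the zeros. Let $\Xi_L^0$ be the
partition function of the perfect Fermi gas, and let $n_L$ be the number of
cubes of the unit grid which meet $\Lambda_L$. Let $D\ni0$ be a bounded
star-shaped domain with $\overline D\subset D_J$. We shall prove that for
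every $\varepsilon_0>0$, if $v\in\mathcal V_M$ and $\alpha(v)$ is small enough
in terms of $\varepsilon_0,\beta,M,D,\omega_J$, then
\begin{equation}\label{zerofree}
\Xi_L\ne0\quad\text{and}\quad|\ln\Xi_L-\ln\Xi_L^0|\le\varepsilon_0\,n_L
\qquad\text{on }D\times J,\text{ for all }L.
\end{equation}

Theorem \ref{fermi} follows from this and Theorem \ref{main}. Indeed, choose
$D\supset K$. By \eqref{zerofree} and \eqref{fermiupper}, $D$ is a Lee--Yang
domain over $J$. Since $n_L/|\Lambda_L|\to1$, the pressure $P_\infty$ tends
uniformly to that of the perfect gas as $\alpha(v)\to0$. The proof of
\eqref{gevrey} involves $v$ only through $C_0$ and the bound \eqref{upper},
which are uniform on $\mathcal V_M$. By the Arzel\`a--Ascoli theorem, all
$\omega$-derivatives converge as well.

\section{Proofs}

\subsection{The Mayer coefficients: proof of \eqref{mayerbound} and
\eqref{mayerlimit}}

By the Feynman--Kac--It\^o formula \cite{G,S}, the kernel of
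$e^{-\beta H_{n,L}}$ is the $n$-particle heat kernel times an expectation over
independent Brownian bridges $\gamma_1,\dots,\gamma_n$ of duration $\beta$.
The weight is
\begin{equation}\label{fki}
\prod_i\one_{\{\gamma_i\subset\Lambda_L\}}\,
e^{-\ii\omega\int\A(\gamma_i)\cdot d\gamma_i-\int U(\gamma_i)dt}\
\prod_{i<j}e^{-u(\gamma_i,\gamma_j)} .
\end{equation}
Hard cores are accounted for by $u=+\infty$.

Cut a path $\gamma$ on $[0,\beta]$ each time it has moved a distance one from
the previous cut, and let $\nu(\gamma)\ge1$ be the number of pieces. If $\tau$
is the exit time of $\eta$ from the unit ball, the strong Markov property
gives $\PP(\nu(\eta)>k)\le e^{s\beta}(\E e^{-s\tau})^k$ for all $s>0$. Since
$\E e^{-s\tau}\to0$ as $s\to\infty$,
\begin{equation}\label{moments}
\E\,e^{\lambda\nu(\eta)}<\infty\qquad\text{for all }\lambda .
\end{equation}

\begin{lemma}\label{sausage}
Suppose that two paths $\gamma,\gamma'$ on $[0,\beta]$ can be cut into $k$ and
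$k'$ pieces of diameter at most $3$. Then
\[
\int_{\R^3}\big(1-e^{-|u(\x+\gamma,\gamma')|}\big)d\x\le C_1kk',\qquad
C_1=\frac{8\pi}3(R+6)^3+\beta\int_{|\x|>R}|v| .
\]
\end{lemma}

\begin{proof}
The path $\gamma'-\gamma$ consists of at most $k+k'\le2kk'$ pieces of diameter
at most $6$. For $\x$ within distance $R$ of it, bound the integrand by $1$.
For other $\x$, bound it by $\int_0^\beta|v(\x+\gamma(t)-\gamma'(t))|\,dt$,
where the argument of $v$ now has modulus larger than $R$.
\end{proof}

A \emph{loop of winding number $j$} is a path $\gamma=\x+\xi$ on $[0,j\beta]$,
where
\[
\xi(t)=\eta(t)-\frac t{j\beta}\,\eta(j\beta)
\]
is a Brownian bridge. Its $j$ \emph{legs} are its restrictions to the
intervals $[p\beta,(p+1)\beta]$, viewed as paths on $[0,\beta]$. Because the
loop is closed, $\int\A(\gamma)\cdot d\gamma$ does not depend on $\x$. It is
the L\'evy area $S(\xi)$, for which
$\E e^{\theta S}=\frac{\theta j\beta/2}{\sin(\theta j\beta/2)}$ when
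$|\theta|j\beta<2\pi$ \cite{S}. Hence
\begin{equation}\label{levy}
\E\,e^{2|\im\omega|\,|S|}\le\frac2{\sin1}<3\qquad(\omega\in\Sigma_n,\ j\le n).
\end{equation}

Take independent loops $\gamma_i=\x_i+\xi_i$ with winding numbers $j_i$,
$1\le i\le k$. Let $u_i$ be the sum of $u$ over unordered pairs of distinct
legs of $\gamma_i$. Let $u_{il}$ be its sum over pairs formed by a leg of
$\gamma_i$ and a leg of $\gamma_l$. Decomposing the permutations in $\Pi_n$
into cycles turns $\Xi_L$ into the partition function of a gas of loops
\cite{G,PU}. Mayer's formula, an identity of formal power series in $z$, then
gives
\begin{equation}\label{mayer}
b_{n,L}(\omega)=\frac1{|\Lambda_L|}\sum_{k=1}^n\frac1{k!}
\sum_{j_1+\dots+j_k=n}\int_{\R^{3k}}d\x_1\cdots d\x_k\
\E\Big[\Phi\prod_{i=1}^kF_i\Big],
\end{equation}
where
\begin{align*}
F_i&=\frac{\sigma^{j_i-1}}{j_i(2\pi j_i\beta)^{3/2}}\,
\one_{\{\gamma_i\subset\Lambda_L\}}\,
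e^{-\ii\omega S(\xi_i)-\int_0^{j_i\beta}U(\gamma_i)dt},\\
\Phi&=e^{-\sum_iu_i}\sum_{g}\prod_{il\in g}(e^{-u_{il}}-1),
\end{align*}
and $g$ runs over the connected graphs on $\{1,\dots,k\}$.

We use the following inequality \cite{PY}, in the form of
\cite[Theorem 1]{U}. If $d_i\ge0$ and
$\sum_{i<l,\ i,l\in I}u_{il}\ge-\sum_{i\in I}d_i$ for all
$I\subset\{1,\dots,k\}$, then
\[
\Big|\sum_g\prod_{il\in g}(e^{-u_{il}}-1)\Big|\le
e^{\sum_id_i}\sum_{\mathcal T}\prod_{il\in\mathcal T}(1-e^{-|u_{il}|}),
\]
where $\mathcal T$ runs over the trees on $\{1,\dots,k\}$. The value
$u_{il}=+\infty$ is allowed, by taking a limit. If some $u_i$ is infinite,
then $\Phi=0$. Otherwise \eqref{stab} shows that $d_i=u_i+\beta Ej_i$ is
admissible. So
\begin{equation}\label{tree}
|\Phi|\le e^{\beta En}\sum_{\mathcal T}\prod_{il\in\mathcal T}(1-e^{-|u_{il}|}).
\end{equation}

Let $\nu_i$ be the sum of $\nu$ over the legs of the Brownian motion $\eta_i$
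which defines $\xi_i$. It is a sum of $j_i$ independent copies of $\nu(\eta)$,
and $|\eta_i(j_i\beta)|\le\nu_i$. Along each leg, the linear term in $\xi_i$
moves by at most $\nu_i/j_i$. So at most $\nu_i/j_i$ further cuts per leg
produce pieces of $\xi_i$ of diameter at most $3$, and the legs of $\xi_i$
then have at most $2\nu_i$ pieces in total. Since $t\mapsto1-e^{-|t|}$ is
subadditive, Lemma \ref{sausage} gives
\[
\int_{\R^3}(1-e^{-|u_{il}|})\,d\x_i\le4C_1\nu_i\nu_l .
\]
In \eqref{mayer} we keep only the constraint $\x_1\in\Lambda_L$ and integrate
the other base points along the tree, starting from the leaves. For $k\ge2$,
Cayley's formula gives
\[
\sum_{\mathcal T}\prod_{il\in\mathcal T}\nu_i\nu_l
=\nu_1\cdots\nu_k\,(\nu_1+\dots+\nu_k)^{k-2}\le k!\prod_ie^{2\nu_i},
\]
and the last bound also holds for $k=1$. By the Schwarz inequality and
\eqref{levy},
\[
\E\,e^{2\nu_i+|\im\omega||S(\xi_i)|}\le\sqrt3\,\big(\E e^{4\nu(\eta)}\big)^{j_i/2}
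\qquad(\omega\in\Sigma_n).
\]
There are $2^{n-1}$ choices of $(k,j_1,\dots,j_k)$. Thus \eqref{mayer}
converges absolutely, defines a holomorphic function on $\Sigma_n$, and
satisfies \eqref{mayerbound}.

For the limit, write $\x_i=\x_1+\y_i$ for $i\ge2$. The factors $\Phi$ and
$S(\xi_i)$ do not depend on $\x_1$. With the $\y_i$ and $\xi_i$ fixed, the
$\x_1$-integral is
\begin{equation}\label{mean}
\frac1{|\Lambda_L|}\int_{\R^3}d\x_1\prod_i\one_{\{\gamma_i\subset\Lambda_L\}}
\,e^{-\int U(\gamma_i)dt}\ \in[0,1].
\end{equation}
By the van Hove property it tends to the mean value of the periodic function
$\x_1\mapsto\prod_ie^{-\int U(\gamma_i)dt}$. The estimates above provide an
integrable majorant, so dominated convergence proves \eqref{mayerlimit}. \qed

\subsection{The uniform bound and the limit: proof of Theorem \ref{main}}

We may assume that $J'$ is an interval and that $D\ne\C$; otherwise replace
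$D$ by a large disk. Let $\psi$ map the unit disk conformally onto $D$, with
$\psi(0)=0$. Choose $r<1$ with $K\subset\psi(\{|\zeta|\le r^2\})$, and put
$\varphi(\zeta)=\psi(r\zeta)$. Then $\varphi$ maps the closed unit disk onto a
compact subset of $D$, and $K\subset\varphi(\{|\zeta|\le r\})$. For
$\omega\in J$ expand
\begin{equation}\label{conf}
\beta P_L(\varphi(\zeta),\omega)=\sum_{n\ge1}a_{n,L}(\omega)\zeta^n,
\qquad|\zeta|<1 .
\end{equation}
This is possible because $\Xi_L(\cdot,\omega)$ has no zeros in the simply
connected domain $D$.

By \eqref{upper}, the real part of \eqref{conf} is at most some $A_0>0$,
independently of $L$ and $\omega\in J$. Carath\'eodory's inequality states
that a holomorphic function on the unit disk which vanishes at $0$ and has
real part at most $A_0$ has all its Taylor coefficients bounded by $2A_0$. So
\begin{equation}\label{real}
|a_{n,L}(\omega)|\le A:=\max(1,2A_0)\qquad(\omega\in J).
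\end{equation}
On the other hand, substituting $z=\varphi(\zeta)$ in the Mayer series gives
\begin{equation}\label{ab}
a_{n,L}=\sum_{k=1}^n\varphi_{k,n}\,b_{k,L},
\end{equation}
where $\varphi_{k,n}$ is the coefficient of $\zeta^n$ in $\varphi^k$. It
satisfies $|\varphi_{k,n}|\le(\sup_{|\zeta|\le1}|\varphi|)^k$. Since
$\Sigma_n\subset\Sigma_k$ for $k\le n$, \eqref{mayerbound} shows that
$a_{n,L}$ is holomorphic in $\Sigma_n$ and that
\begin{equation}\label{complex}
|a_{n,L}(\omega)|\le e^{\lambda n}\qquad(\omega\in\Sigma_n),
\end{equation}
with $\lambda>0$ independent of $n$ and $L$.

Put $\delta=\min\{1/\beta,\dist(J',\R\setminus J)\}$. Choose $\theta\in\,]0,1[$
and $\kappa>0$ so small that $re^{2\theta\lambda}\le e^{-2\kappa}$. By
\eqref{real} and \eqref{complex}, Lemma \ref{two} applies to $a_{n,L}$ at any
point $\omega\in J'$, with $\rho=\delta/n$. Using
$n^N\le N!\,\kappa^{-N}e^{\kappa n}$, we get for $|\zeta|\le r$
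\begin{equation}\label{term}
\big|a_{n,L}^{(N)}(\omega)\,\zeta^n\big|
\le A\,N!\,\Big(\frac n{\theta\delta}\Big)^Ne^{-2\kappa n}
\le A\,(N!)^2\,(\theta\delta\kappa)^{-N}e^{-\kappa n}.
\end{equation}
Hence \eqref{conf} may be differentiated term by term any number of times.
Summing over $n$ proves (i).

By \eqref{mayerlimit}, \eqref{ab}, \eqref{complex} and Vitali's theorem,
$a_{n,L}$ converges locally uniformly in $\Sigma_n$. So each derivative
$a_{n,L}^{(N)}$ converges uniformly on $J'$. The majorant in \eqref{term} is
summable and independent of $L$. Therefore every $\chi_L^N$ converges
uniformly on $K\times J'$, and its limit is the $N$-th derivative of
$P_\infty=\lim P_L$. Finally, $\beta P_\infty(\cdot,\omega)$ is the
holomorphic continuation to $D$ of $\sum_nb_{n,\infty}(\omega)z^n$, which does
not depend on the containers. This proves (ii). \qed

\begin{remark}
The proof of (i) also applies directly with $L=\infty$, with no assumption on
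the zeros at finite volume. Suppose only that, for each $\omega\in J$, the
bulk pressure continues analytically from $0$ along $[0,z_0]$. Consider the
set of $\omega\in J$ for which it extends to the $1/k$-neighborhood of this
segment with modulus at most $k$. This set is closed in $J$, by Montel's
theorem and the continuity of $b_{n,\infty}$. By Baire's theorem the interiors
of these sets have a dense union. So $P_\infty(z_0,\cdot)$ is $C^\infty$, with
local bounds of the form \eqref{gevrey}, on a dense open subset of $J$.
\end{remark}

\begin{remark}
Periodicity of $U$ was used only to find the limit of \eqref{mean}. Suppose
that $U\geq0$ is a bounded stationary ergodic random field and that the
$\Lambda_L$ are centered cubes. The ergodic theorem and Fubini's theorem then
give this limit almost surely, for almost all $\y_i,\xi_i$. So Theorems
\ref{main} and \ref{fermi} hold for almost every realization, with nonrandom
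limits.
\end{remark}

\subsection{The repulsive Fermi gas: proof of \eqref{zerofree}}\label{secfermi}

Fix $L$, $\omega\in J$ and $z\in\overline D$, and drop the index $L$. In this
section, $C$ and $c$ denote positive constants which depend only on
$\beta,M,D,\omega_J$. We write $[m]=\{1,\dots,m\}$, and $\|\cdot\|_1$ is the
trace norm.

We first sum over the particles which meet no other particle. The remaining
ones are then localized in space, and the result is a polymer gas with small
activities. The smallness comes from a probabilistic estimate, while the Pauli
principle controls the sum over the number of particles.

\medskip\noindent{\bf Summing over free particles.}
Since $0\le W\le e^{-\beta\omega_J/2}$, the operator
\[
Q=z(1+zW)^{-1}
\]
satisfies $\|Q\|\le C$, and $\Xi^0=\det(1+zW)\ne0$. For paths
$\gamma_1,\dots,\gamma_m$ on $[0,\beta]$ put
\begin{equation}\label{psi}
\Psi=\sum_{A\subset[m]}(-1)^{m-|A|}
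\exp\Big(-\sum_{i<j,\ i,j\in A}u(\gamma_i,\gamma_j)\Big).
\end{equation}
Let $T_m$ be the operator on $L^2(\Lambda^m)$ obtained by replacing the last
product in \eqref{fki} by $\Psi$, with $T_0=1$. It commutes with permutations.

\begin{lemma}\label{resum}
$\displaystyle\Xi/\Xi^0=\sum_{m\ge0}\tr\big(\Pi_mT_mQ^{\otimes m}\big)$.
\end{lemma}

\begin{proof}
Write $T_A$ for $T_{|A|}$ acting on the variables in $A$. M\"obius inversion
gives $e^{-\beta H_n}=\sum_{A\subset[n]}T_A\otimes W^{\otimes([n]\setminus A)}$.
Therefore
\[
\Xi=\sum_{m,k\ge0}z^{m+k}\binom{m+k}m\tr\big(\Pi_{m+k}(T_m\otimes W^{\otimes k})\big).
\]
The trace is at most $\|\Pi_mT_m\|_1(\tr W)^k/k!$ in modulus. Lemma
\ref{key} below, whose proof does not use the present lemma, shows that
$\sum_m\varrho^m\|\Pi_mT_m\|_1<\infty$ for all $\varrho$ (see \eqref{pauli}).
So the double series converges absolutely. It remains to check that, for every
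trace class $T$ on $L^2(\Lambda^m)$,
\[
\sum_{k\ge0}z^{m+k}\binom{m+k}m\tr\big(\Pi_{m+k}(T\otimes W^{\otimes k})\big)
=\Xi^0\tr\big(\Pi_mTQ^{\otimes m}\big).
\]
For $T=F^{\otimes m}$, this is the coefficient of $t^m$ in
$\det(1+zW+tzF)=\Xi^0\det(1+tQF)$. For $T=F_1\otimes\dots\otimes F_m$ both
sides are symmetric in the $F_i$, so the identity follows by polarization.
Both sides are continuous in trace norm, and such products span a dense set.
\end{proof}

\noindent{\bf Localization.}
From now on a \emph{cube} is a closed cube of the unit grid. A \emph{bond}
$\ell=\{\Delta,\Delta'\}$ is an unordered pair of cubes, possibly equal, and
$|\ell|=\dist(\Delta,\Delta')$. The bond is \emph{short} if $|\ell|\le M$ and
\emph{long} otherwise. Each pair of points determines a bond, apart from
points on faces, where Brownian paths spend no time.

For a set $G$ of long bonds, let $v^G(\x,\y)=v(\x-\y)$ if the bond of
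$(\x,\y)$ is short or belongs to $G$, and $v^G(\x,\y)=0$ otherwise. Define
$\Psi^G$ by \eqref{psi} with $v^G$ in place of $v$. For a finite set $X$ of
cubes, let $T_m^G(X)$ be defined like $T_m$, with $\Psi$ replaced by
\[
\Psi^G\cdot\one\{\text{the set of cubes met by }\gamma_1,\dots,\gamma_m
\text{ is exactly }X\}.
\]
Let $\mathcal L(X)$ be the set of long bonds with both cubes in $X$. For
$G\subset\mathcal L(X)$ put
\[
T_m(X,G)=\sum_{G_1\subset G}(-1)^{|G\setminus G_1|}\,T_m^{G_1}(X).
\]
These operators commute with permutations, and their kernels vanish unless all
variables lie in cubes of $X$. By M\"obius inversion,
\begin{equation}\label{decomp}
T_m=\sum_X\ \sum_{G\subset\mathcal L(X)}T_m(X,G),
\end{equation}
where $X$ runs over subsets of the $n_L$ cubes meeting $\Lambda$.

To estimate these operators we use the following random model. Fix cubes
$\Delta_1,\dots,\Delta_m$, not necessarily distinct. Let the $\gamma_i$ be
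independent Brownian paths on $[0,\beta]$, with $\gamma_i(0)$ uniform in
$\Delta_i$. For $i<j$ and a bond $\ell$, let $u_{ij}^\ell\ge0$ be the part of
$u(\gamma_i,\gamma_j)$ coming from the times at which
$(\gamma_i(t),\gamma_j(t))$ has bond $\ell$. Given the paths, declare the
triples $(i,j,\ell)$ \emph{active} independently, with probabilities
$1-e^{-u_{ij}^\ell}$. Call $i$ and $j$ \emph{partners} if $(i,j,\ell)$ is
active for some $\ell$. Given the paths, this has probability
$1-e^{-u(\gamma_i,\gamma_j)}$. Define two events:
\begin{itemize}
\item[$\mathcal E_1$:] the set of cubes met by the paths is $X$, and every
index has a partner;
\item[$\mathcal E_2$:] every bond of $G$ belongs to an active triple.
\end{itemize}

\begin{lemma}\label{prob}
One has $\PP(\mathcal E_2)\le C^m\prod_{\ell\in G}(Ce^{-c|\ell|})$. For every
$\varepsilon_1>0$, if $\alpha(v)$ is small enough in terms of
$\varepsilon_1,\beta,M$, then $\PP(\mathcal E_1)\le2^m\varepsilon_1^{|X|}$.
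Both bounds hold for all $m$, $X$, $G$ and $\Delta_1,\dots,\Delta_m$.
\end{lemma}

\begin{proof}
A ball of radius one meets at most $64$ cubes. So $\gamma_i$ meets at most
$64\,\nu(\gamma_i)$ cubes.

Let $n_\Delta$ be the number of paths meeting $\Delta$, and let $d_\Delta$ be
the number of bonds of $G$ containing $\Delta$. For a long bond
$\ell=\{\Delta,\Delta'\}$ we have
$\sum_{i<j}u_{ij}^\ell\le\beta Me^{-|\ell|/M}n_\Delta n_{\Delta'}$. Given the
paths, the probability of $\mathcal E_2$ is therefore at most
\[
\prod_{\ell\in G}\big(\beta Me^{-|\ell|/M}\big)\prod_\Delta n_\Delta^{d_\Delta}
\le\prod_{\ell\in G}\big(\beta Me^{-|\ell|/M}\big)
\prod_\Delta d_\Delta!\ \prod_ie^{64\nu(\gamma_i)} .
\]
Order the bonds of $G$ at $\Delta$ by length. The $k$-th one satisfies
$k\le C|\ell|^3$, so $\prod_\Delta d_\Delta!\le\prod_{\ell\in G}(C|\ell|^6)$.
With \eqref{moments}, this proves the first bound.

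We turn to $\mathcal E_1$. Let $Z$ be the set of distinct cubes among the
$\Delta_i$. We may assume $Z\subset X$, since otherwise $\mathcal E_1$ is
empty. Choose $\lambda>0$ with $e^{-\lambda/2}\le\varepsilon_1$. Call a path
\emph{far} if it goes farther than $r$ from its starting point. By
\eqref{moments} and dominated convergence, we can fix $r$ so that
\[
\E\exp\big(64\lambda\,\nu(\eta)\one_{\{\eta\text{ far}\}}\big)\le2 .
\]
Let $k_r$ be the number of cubes within distance $r$ of a given cube.

\emph{Case 1: $k_r|Z|\le|X|/2$.} At least $|X|/2$ cubes of $X$ can be reached
only by far paths. So on $\mathcal E_1$ we have
$64\sum_i\nu(\gamma_i)\one_{\{\gamma_i\text{ far}\}}\ge|X|/2$. The exponential
Chebyshev inequality gives $\PP(\mathcal E_1)\le2^me^{-\lambda|X|/2}$.

\emph{Case 2: $k_r|Z|>|X|/2$.} Fix $I_0\subset[m]$ containing exactly one
index $i$ with $\Delta_i=\Delta$ for each $\Delta\in Z$. On $\mathcal E_1$ the
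graph of partners has no isolated vertex. Color a spanning forest of it
properly with two colors, and keep the color which is more frequent in $I_0$.
This gives a set $I\subset I_0$ with $|I|\ge|X|/(4k_r)$ in which every index
has a partner outside $I$. There are at most $2^{|X|}$ possible sets $I$.

Fix $I$ and condition on the paths $\gamma_j$, $j\notin I$. The events ``$i$
has a partner outside $I$'', $i\in I$, are then independent. Call their
probabilities $p_i$. The cubes $\Delta_i$, $i\in I$, are distinct, so
\[
\sum_{i\in I}p_i\le\sum_{j\notin I}q(\gamma_j),\qquad
q(\gamma):=\int_{\R^3}\E\big[1-e^{-u(\x+\eta,\gamma)}\big]d\x .
\]
The function $q$ is translation invariant. Let $0<\delta<1$. From
$p_i\le\delta e^{p_i/\delta}$ we obtain
\[
\PP(\mathcal E_1)\le2^{|X|}\,\delta^{|X|/(4k_r)}\big(\E\,e^{q(\eta)/\delta}\big)^m .
\]
Fix $\delta$ with $2\delta^{1/(4k_r)}\le\varepsilon_1$. We have
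$\E q(\eta)=\alpha(v)$ by \eqref{alpha}, and $q\le C\nu$ by Lemma
\ref{sausage}. Hence
\[
\E\,e^{q/\delta}\le1+\delta^{-1}\E\big[qe^{q/\delta}\big]
\le1+\delta^{-1}\alpha(v)^{1/2}\big(\E\big[C\nu\,e^{2C\nu/\delta}\big]\big)^{1/2}.
\]
By \eqref{moments}, this is at most $2$ when $\alpha(v)$ is small enough.
\end{proof}

\begin{lemma}\label{key}
Let $\varrho\ge1$ and $\varepsilon>0$. If $\alpha(v)$ is small enough in terms
of $\varrho,\varepsilon,\beta,M$, then for all $X\ne\emptyset$ and
$G\subset\mathcal L(X)$,
\[
\sum_m\varrho^m\|\Pi_mT_m(X,G)\|_1\le\varepsilon^{|X|}
\prod_{\ell\in G}\big(Ce^{-c|\ell|}\big).
\]
\end{lemma}

\begin{proof}
We interpolate between the operator norm and a Schatten quasi-norm.

\emph{The operator norm.} Given the paths, the exponential in $\Psi^{G_1}$
indexed by $A$ is the probability that no triple $(i,j,\ell)$ is active with
$i,j\in A$ and $\ell$ short or in $G_1$. Consider the alternating sum of the
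indicators of these events over $A\subset[m]$ and $G_1\subset G$. It is
bounded by $2^{m+|G|}$. It vanishes if some index, or some bond of $G$,
belongs to no active triple. So the kernel of $T_m(X,G)$ is bounded by
\[
2^{m+|G|}\,p(\underline\x-\underline\y)\,\pi(\underline\x,\underline\y),
\]
where $p$ is the heat kernel on $\R^{3m}$ at time $\beta$, and $\pi\le1$ is
the probability of $\mathcal E_1\cap\mathcal E_2$ given the endpoints of the
paths. Let $\underline\Delta=\Delta_1\times\dots\times\Delta_m$, and let
$\underline\Delta'$ be another such product. The corresponding block of
$T_m(X,G)$ has squared Hilbert--Schmidt norm at most
\[
4^{m+|G|}\Big(\sup_{\underline\Delta\times\underline\Delta'}p\Big)
\int_{\underline\Delta}d\underline\x\int_{\R^{3m}}d\underline\y\ p\,\pi
=4^{m+|G|}\Big(\sup_{\underline\Delta\times\underline\Delta'}p\Big)\,
\PP(\mathcal E_1\cap\mathcal E_2).
\]
The square root of the supremum has sum at most $C^m$ over $\underline\Delta'$,
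and also over $\underline\Delta$. We apply Schur's test to the matrix of
blocks, together with Lemma \ref{prob} and
$\PP(\mathcal E_1\cap\mathcal E_2)^2\le\PP(\mathcal E_1)\PP(\mathcal E_2)$.
This gives
\begin{equation}\label{op}
\|T_m(X,G)\|\le C^m\varepsilon_1^{|X|/4}\prod_{\ell\in G}\big(Ce^{-c|\ell|}\big).
\end{equation}

\emph{The Schatten quasi-norm.} For $Y\subset X$, let $\Lambda_Y$ be the open
set obtained by removing from $\Lambda$ all cubes not in $Y$. A path in
$\Lambda$ meets only cubes of $Y$ exactly when it stays in $\Lambda_Y$. Let
$W_Y$ be the one-particle Dirichlet semigroup in $\Lambda_Y$. Let $H_A$ be the
Hamiltonian of the particles in $A$, confined to $\Lambda_Y$ and interacting
through $v^{G_1}$. By inclusion-exclusion, $\Pi_mT_m(X,G)$ is a sum, over
$G_1\subset G$, $Y\subset X$ and $A\subset[m]$, of the operators
\[
\pm\,\Pi_m\big(e^{-\beta H_A}\otimes W_Y^{\otimes([m]\setminus A)}\big)\Pi_m .
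\]
Put $a=|A|$. Up to its sign and the order of the variables, this operator is a
compression of the positive operator
$\Pi_ae^{-\beta H_A}\otimes\Pi_{m-a}W_Y^{\otimes(m-a)}$. Since $v^{G_1}\ge0$,
the min-max principle, antisymmetry and the diamagnetic inequality give
\[
\tr\big(\Pi_ae^{-\beta H_A/2}\big)\le\tr\big(\Pi_a(W_Y^{1/2})^{\otimes a}\big)
\le\frac{(\tr W_Y^{1/2})^a}{a!}\le\frac{\big((\pi\beta)^{-3/2}|X|\big)^a}{a!}.
\]
The same holds for the other factor, with $m-a$ in place of $a$. The
functional $F\mapsto\tr|F|^{1/2}$ does not increase under compression, and it
is subadditive \cite{Mc}. Using
$\sum_a\binom ma\frac1{a!(m-a)!}\le4^m/m!$, we get
\begin{equation}\label{pauli}
\tr|\Pi_mT_m(X,G)|^{1/2}\le2^{|X|+|G|}\,\frac{(C|X|)^m}{m!}.
\end{equation}

Finally, $\|F\|_1\le\|F\|^{1/2}\tr|F|^{1/2}$. By \eqref{op} and \eqref{pauli},
the sum in the lemma is at most
\[
\big(2e^{C\varrho}\varepsilon_1^{1/8}\big)^{|X|}
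\prod_{\ell\in G}\big(Ce^{-c|\ell|}\big).
\]
The constants do not depend on $\varepsilon_1$, so it suffices to take
$\varepsilon_1$ small.
\end{proof}

\noindent{\bf The polymer gas.}
The kernel of $W$ is bounded by the heat kernel. By Schur's test,
$\|e^{{\bf k}\cdot\x}We^{-{\bf k}\cdot\x}-W\|\to0$ as ${\bf k}\to0$, uniformly
in $\Lambda$ and $\omega$. A Neumann series then gives $\kappa>0$, depending
only on $\beta,D,\omega_J$, such that
$\|e^{{\bf k}\cdot\x}Qe^{-{\bf k}\cdot\x}\|\le C$ for $|{\bf k}|\le2\kappa$.
Consequently
\begin{equation}\label{ct}
\|\one_\Delta Q\one_{\Delta'}\|\le Ce^{-2\kappa\dist(\Delta,\Delta')}.
\end{equation}

Given $X$, attach a complex variable $s_\ell$ to each $\ell\in\mathcal L(X)$,
and put $s_\ell=1$ for short bonds. Define
\[
Q(s)=\sum_{\Delta,\Delta'\in X}s_{\{\Delta,\Delta'\}}\one_\Delta Q\one_{\Delta'},
\qquad
f_{X,G}(s)=\sum_m\tr\big(\Pi_mT_m(X,G)Q(s)^{\otimes m}\big).
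\]
By \eqref{pauli}, $f_{X,G}$ is entire. On the polydisk
$|s_\ell|\le2e^{\kappa|\ell|}$, \eqref{ct} and Schur's test give
$\|Q(s)\|\le\varrho$, with $\varrho\geq1$ depending only on
$\beta,M,D,\omega_J$. We use Lemma \ref{key} with this $\varrho$.

For $G'\subset\mathcal L(X)$ put
\[
w(X,G,G')=\sum_{G_2\subset G'}(-1)^{|G'\setminus G_2|}f_{X,G}(\one_{G_2}),
\]
where $\one_{G_2}$ is the indicator of $G_2$ on $\mathcal L(X)$. This is the
sum of the Taylor coefficients of those monomials of $f_{X,G}$ which involve
exactly the variables $s_\ell$, $\ell\in G'$. Since
$\sum_{k\ge1}(2e^{\kappa|\ell|})^{-k}\le e^{-\kappa|\ell|}$, Cauchy's estimates
and Lemma \ref{key} give
\begin{equation}\label{activity}
|w(X,G,G')|\le\varepsilon^{|X|}\prod_{\ell\in G}\big(Ce^{-c|\ell|}\big)
\prod_{\ell\in G'}e^{-\kappa|\ell|}.
\end{equation}
Lemma \ref{resum} and \eqref{decomp} now read
$\Xi/\Xi^0=\sum_{X,G,G'}w(X,G,G')$, where the empty set contributes $1$.

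These weights factorize. Suppose that $X$ is the disjoint union of $X_1$ and
$X_2$, and that no short bond and no bond of $G\cup G'$ joins them. Let
$G_1\subset G$ and $G_2\subset G'$. Each path contributing to $T_m^{G_1}(X)$
stays in $X_1$ or in $X_2$, and the two groups of paths do not interact. So
$\Psi^{G_1}$ is the product of its values on the two groups, and
\[
T_m^{G_1}(X)=\sum_{A\subset[m]}T_A^{G_1}(X_1)\otimes T_{[m]\setminus A}^{G_1}(X_2).
\]
Also $Q(\one_{G_2})$ is the direct sum of its restrictions to $X_1$ and $X_2$.
In the trace of the term $A$ against $\Pi_m$, only permutations preserving $A$
contribute. This replaces $\Pi_m$ by
$\binom m{|A|}^{-1}\Pi_{|A|}\otimes\Pi_{m-|A|}$, and the binomial factor
cancels the number of sets $A$ of a given size. Therefore
$\sum_m\tr(\Pi_mT_m^{G_1}(X)Q(\one_{G_2})^{\otimes m})$ is the product of the
corresponding sums for $X_1$ and $X_2$. Taking alternating sums over $G_1$ and
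$G_2$ shows that $w(X,G,G')$ factorizes too.

For $X\neq\emptyset$, let $w(X)$ be the sum of $w(X,G,G')$ over those $G,G'$
which, together with the short bonds, connect $X$. Call $X$ and $X'$
\emph{compatible} if their distance exceeds $M$. We have shown that
\begin{equation}\label{polymer}
\Xi/\Xi^0=\sum_{\{X_1,\dots,X_k\}\text{ pairwise compatible}}w(X_1)\cdots w(X_k).
\end{equation}

Put $t_\ell=1$ for short bonds and
$t_\ell=(1+Ce^{-c|\ell|})(1+e^{-\kappa|\ell|})-1$ for long ones, with the
constants of \eqref{activity}. Then $\bar t=\sum_{\ell\ni\Delta}t_\ell$ is
finite, at least $1$, and independent of $\Delta$ and $\varepsilon$. Every
connected graph contains a spanning tree, so \eqref{activity} gives
\[
|w(X)|\le\varepsilon^{|X|}e^{\bar t|X|}
\sum_{\mathcal T\text{ tree on }X}\ \prod_{\ell\in\mathcal T}t_\ell .
\]
Summed over all $X\ni\Delta$ with $|X|=k$, the tree sum is at most
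$\frac{k^{k-2}}{(k-1)!}\bar t^{\,k-1}\le(e\bar t)^k$. Hence
\begin{equation}\label{kp}
\sum_{X\ni\Delta}|w(X)|e^{|X|}\le
\sum_{k\ge1}\big(\varepsilon\,\bar t\,e^{\bar t+2}\big)^k=:\varepsilon' .
\end{equation}

We conclude with the Koteck\'y--Preiss theorem \cite{KP}, in the form of
\cite[Theorem 5.4]{FV}. It states the following. Suppose that for every $X$,
the sum of $|w(X')|e^{|X'|}$ over all $X'$ incompatible with $X$ is at most
$|X|$. Then \eqref{polymer} is the exponential of its absolutely convergent
cluster series, and this series has modulus at most $\sum_X|w(X)|e^{|X|}$.

Let $k_M$ be the number of cubes within distance $M$ of a given cube. Choose
$\varepsilon$ so that $\varepsilon'\le\min(\varepsilon_0,1/k_M)$, and then
$\alpha(v)$ as required by Lemma \ref{key}. By \eqref{kp} the theorem applies,
and the cluster series is bounded by $\varepsilon_0n_L$. Our bounds on $w(X)$
are uniform in $z$, so the series is holomorphic on $D$. It vanishes at $z=0$
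and therefore equals $\ln\Xi-\ln\Xi^0$. This proves \eqref{zerofree}, and with
it Theorem \ref{fermi}. \qed

\begin{thebibliography}{L-M-T-W}

\bibitem[A-B-N]{ABN} Angelescu, N., Bundaru, M., Nenciu, G.: On the Landau
diamagnetism. Commun. Math. Phys. {\bf 42}, 9--28 (1975)

\bibitem[B]{B} Barvinok, A.: Combinatorics and Complexity of Partition
Functions. Cham: Springer, 2016

\bibitem[B-C-L 1]{BCL1} Briet, P., Cornean, H.D., Louis, D.: Generalized
susceptibilities for a perfect quantum gas. Markov Process. Related Fields
{\bf 11}, 177--188 (2005); arXiv:math-ph/0605019

\bibitem[B-C-L 2]{BCL2} Briet, P., Cornean, H.D., Louis, D.: Diamagnetic
expansions for perfect quantum gases. J. Math. Phys. {\bf 47}, 083511 (2006)

\bibitem[B-C-L 3]{BCL3} Briet, P., Cornean, H.D., Louis, D.: Diamagnetic
expansions for perfect quantum gases II: uniform bounds. Asymptot. Anal.
{\bf 59}, 109--123 (2008)

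\bibitem[B-C-S]{BCS} Briet, P., Cornean, H.D., Savoie, B.: Diamagnetism of
quantum gases with singular potentials. arXiv:1005.1584 (2010)

\bibitem[B-S]{BS} Briet, P., Savoie, B.: A rigorous approach to the magnetic
response in disordered systems. arXiv:1112.6177 (2011)

\bibitem[C]{C} Cornean, H.D.: On the magnetization of a charged Bose gas in
the canonical ensemble. Commun. Math. Phys. {\bf 212}, 1--27 (2000)

\bibitem[F-V]{FV} Friedli, S., Velenik, Y.: Statistical Mechanics of Lattice
Systems. Cambridge University Press, 2017

\bibitem[G]{G} Ginibre, J.: Some applications of functional integration in
statistical mechanics. In: Statistical Mechanics and Quantum Field Theory (Les
Houches 1970). New York: Gordon and Breach, 1971

\bibitem[G-L]{GL} Gr\"uter, P., Lalo\"e, F.: Ursell operators in statistical
physics I. J. Phys. I France {\bf 5}, 181--203 (1995)

\bibitem[K-P]{KP} Koteck\'y, R., Preiss, D.: Cluster expansion for abstract
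polymer models. Commun. Math. Phys. {\bf 103}, 491--498 (1986)

\bibitem[L-M-T-W]{LMTW} Lampart, J., Moscolari, M., Teufel, S., Wessel, T.:
Equality of magnetization and edge current for interacting lattice fermions at
positive temperature. Math. Phys. Anal. Geom. {\bf 27} (2024);
arXiv:2403.17566

\bibitem[L-P]{LP} Lebowitz, J.L., Penrose, O.: Analytic and clustering
properties of thermodynamic functions and distribution functions for classical
lattice and continuum systems. Commun. Math. Phys. {\bf 11}, 99--124 (1968)

\bibitem[M-M-P 1]{MMP1} Macris, N., Martin, Ph.A., Pul\'e, J.V.: Diamagnetic
currents. Commun. Math. Phys. {\bf 117}, 215--241 (1988)

\bibitem[M-M-P 2]{MMP2} Macris, N., Martin, Ph.A., Pul\'e, J.V.: Large volume
asymptotics of Brownian integrals and orbital magnetism. Ann. Inst. H.
Poincar\'e Phys. Th\'eor. {\bf 66}, 147--183 (1997)

\bibitem[Mc]{Mc} McCarthy, C.A.: $c_p$. Israel J. Math. {\bf 5}, 249--271
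(1967)

\bibitem[P-L]{PL} Penrose, O., Lebowitz, J.L.: On the exponential decay of
correlation functions. Commun. Math. Phys. {\bf 39}, 165--184 (1974)

\bibitem[P-U]{PU} Poghosyan, S., Ueltschi, D.: Abstract cluster expansion with
applications to statistical mechanical systems. J. Math. Phys. {\bf 50},
053509 (2009)

\bibitem[P-Y]{PY} Procacci, A., Yuhjtman, S.A.: Convergence of Mayer and
virial expansions and the Penrose tree-graph identity. Lett. Math. Phys.
{\bf 107}, 31--46 (2017)

\bibitem[R]{R} Ruelle, D.: Statistical Mechanics: Rigorous Results. New York:
Benjamin, 1969

\bibitem[Se]{Se} Seiringer, R.: The thermodynamic pressure of a dilute Fermi
gas. Commun. Math. Phys. {\bf 261}, 729--757 (2006)

\bibitem[Si]{Si} Siciak, J.: Separately analytic functions and envelopes of
holomorphy of some lower dimensional subsets of $\C^n$. Ann. Polon. Math.
{\bf 22}, 145--171 (1969)

\bibitem[S]{S} Simon, B.: Functional Integration and Quantum Physics. New
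York: Academic Press, 1979

\bibitem[U]{U} Ueltschi, D.: An improved tree-graph bound. arXiv:1705.05353
(2017)

\bibitem[Y-L]{YL} Yang, C.N., Lee, T.D.: Statistical theory of equations of
state and phase transitions. I. Phys. Rev. {\bf 87}, 404--409 (1952)

\end{thebibliography}
\end{document}
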